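# Visible Neutrino Decay Without Energy Bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** In visible neutrino decay, the daughters reappear at lower energy, where they oscillate and may decay again. The most general existing method bins the spectrum and exponentiates a Liouvillian, at a cost $O(N^6N_E^{2\text{–}3})$ for $N$ species and $N_E$ bins. We solve the unbinned Lindblad equation exactly. The solution is a series of ordered products of a single $N^2\times N^2$ matrix function. It covers arbitrary cascades and interference among parents as well as among daughters. We also give an algorithm with a proven error bound. For the Lindblad operators used so far, its cost is linear in the sizes of the input and output spectra, up to logarithms, and independent of the number of oscillations. With parent interference, the cost is nearly linear in that number.

## I. Introduction

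A neutrino that decays into a lighter neutrino and an unobserved boson, such as a Majoron [1], stays in the beam. It continues with less energy, in a superposition of mass eigenstates that may themselves be unstable. Predicting the detected flux is therefore both an interference problem and a transport problem in energy.

Lindner, Ohlsson and Winter [2] treated it by integrating over decay positions and energies, which requires two more integrals for each step of a cascade. Abdullahi and Denton [3] obtained a closed form for a single decay of a power-law flux. Density-matrix equations were developed in refs. [4, 5]. Kopp and Parker [6] then gave a binned Lindblad equation with cascades and daughter interference, and solved it through its dynamical map and Kraus operators. Sengupta et al. [7] extended it to partly distinguishable daughters.

To our knowledge, ref. [6] remains the best general method. It has three limitations. Binning introduces an error and must resolve every oscillation. The cost grows at least quadratically with the number of bins. Finally, there is a separate Lindblad operator for each parent, so different parents cannot interfere.

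Here we remove all three. In vacuum, every term in the generator scales as $1/E$. A power-law spectrum therefore evolves through a function of $L/E$ alone, and other spectra follow by superposition.

The classical form of this idea is old. Mellin transforms are standard in shower theory [8], and related product series give the moments of self-similar Markov processes [9], including multi-type ones [10]. Our contributions are the solution of the quantum problem with oscillations, a stability bound valid at every baseline, and the algorithm with its error analysis.

Section II collects the decay rates and recalls the binned method. Section III sets up the continuum equation, and section IV solves it. We compare methods in section V and conclude in section VI.

## II. Existing Results on Neutrino Decay

### A. Decay Rates

Let a parent $\nu_i$ of energy $E$ produce a daughter $\nu_j$ of energy $zE$. For ultra-relativistic neutrinos, boost invariance gives

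$$\frac{d\Gamma_{ij}}{dz}=\frac{w_{ij}(z)}{E}.\tag{1}$$

For a massless Majoron with scalar and pseudoscalar couplings $g_s$ and $g_p$, which depend on $i$ and $j$, the rates of refs. [6, 11] read

$$w^{\rm C}_{ij}=\frac{g_s^2(m_iz+m_j)^2+g_p^2(m_iz-m_j)^2}{16\pi z},\qquad
w^{\rm V}_{ij}=\frac{(g_s^2+g_p^2)(1-z)(m_i^2z-m_j^2)}{16\pi z}.\tag{2}$$

They vanish outside $r\le z\le1$, where $r=m_j^2/m_i^2$. The labels C and V denote lepton number conserving and violating decays. Antineutrinos are counted as additional species.

We will need the moments $\hat w(\sigma)=\int_0^1dz\,z^\sigma w(z)$. With $\chi(s)=(1-r^s)/s$, they are

$$\begin{aligned}
16\pi\,\hat w^{\rm C}_{ij}&=(g_s^2+g_p^2)\big[m_i^2\chi(\sigma+2)+m_j^2\chi(\sigma)\big]+2(g_s^2-g_p^2)m_im_j\chi(\sigma+1),\\
16\pi\,\hat w^{\rm V}_{ij}&=(g_s^2+g_p^2)\big[(m_i^2+m_j^2)\chi(\sigma+1)-m_j^2\chi(\sigma)-m_i^2\chi(\sigma+2)\big].
\end{aligned}\tag{3}$$

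The total width of $\nu_i$ is $\alpha_i/E$, with $\alpha_i=\sum_j\hat w_{ij}(0)$.

### B. Binned Lindblad Approach

Ref. [6] assigns an $N\times N$ density matrix to each bin, and a Lindblad operator to each parent and pair of bins. As the bins shrink, these operators become

$$A_i(z)=\sum_j\sqrt{w_{ij}(z)}\,|j\rangle\langle i|.\tag{4}$$

The binned Liouvillian has dimension $N^2N_E$. Exponentiating it costs $O(N^6N_E^3)$, and ref. [6] reports scaling closer to $N_E^2$ in practice.

The amplitude of ref. [2] sums coherently over parents too. It corresponds to the single operator $A(z)=\sum_iA_i(z)$. We will cover both choices.

## III. Scale-Covariant Open Quantum Systems

### A. Toy Example

Take one decay mode with a stable daughter, and an initial parent flux $E^{-\sigma}$ per unit $\ln E$. A daughter of energy $E$ comes from a parent of energy $E/z$. That parent has decayed with probability $1-e^{-\alpha z\tau}$, where $\tau=L/E$. The daughter flux is thus $E^{-\sigma}$ times

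$$\int_0^1dz\,z^\sigma w(z)\,\frac{1-e^{-\alpha z\tau}}{\alpha}=\sum_{n\ge1}\frac{\tau^n}{n!}\,\hat w(\sigma+n)\,(-\alpha)^{n-1}.\tag{5}$$

For $w=w^{\rm C}+w^{\rm V}$, which is constant on its support, this is the incomplete gamma function result of ref. [3]. Each power of $\tau$ shifts the argument of $\hat w$ by one. The same pattern holds in general.

### B. General Formalism

Let $\varrho(E,L)$ be the density matrix per unit $\ln E$. The continuum Lindblad equation is

$$E\,\partial_L\varrho(E,L)=-\Lambda\varrho(E,L)+\int_0^1dz\,z\,\mathcal A(z)\,\varrho(E/z,L),\tag{6}$$

where

$$\Lambda X=i(hX-Xh^\dagger),\qquad h=\tfrac12\,{\rm diag}(m_i^2)-\tfrac i2\alpha,\qquad \mathcal A(z)X=\sum_\mu A_\mu(z)XA_\mu(z)^\dagger .$$

The operators $A_\mu(z)$ are arbitrary, and the decay matrix $\alpha$ need not be diagonal. We require only that decays create no probability:

$$\int_0^1dz\,Q(z)\le\alpha,\qquad Q(z)=\sum_\mu A_\mu^\dagger(z)A_\mu(z).\tag{7}$$

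Equality holds if all decays are visible.

We call a model **per-parent** if $\alpha$ is diagonal and each $A_\mu(z)$ has the form $|v\rangle\langle i|$, with $v$ a combination of states lighter than $\nu_i$. The models of refs. [6, 7] are of this type.

We write $\|X\|$ for the trace norm of a matrix, and use the induced norm for superoperators. Any family of operators $M_\omega$ obeys

$$\int d\omega\,M_\omega^\dagger M_\omega\le c\,\mathbb I\quad\Longrightarrow\quad\int d\omega\,\|M_\omega XM_\omega^\dagger\|\le c\,\|X\|.\tag{8}$$

For $X=|u\rangle\langle v|$ this is the Cauchy–Schwarz inequality. The singular value decomposition extends it to all $X$.

Define $a={\rm tr}\,\alpha$, $\Delta=(m_{\max}^2-m_{\min}^2)/2$ and $\Omega=\Delta+2a$. Then

$$\|e^{-\Lambda t}\|\le1\ \ (t\ge0),\qquad\|\Lambda\|\le\Delta+a,\qquad\int_0^1dz\,\|\mathcal A(z)\|\le a.\tag{9}$$

The first and third bounds follow from eqs. (7) and (8). For the second, subtract the midpoint of the mass spectrum from $h$.

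Decays only lower the energy, so eq. (6) closes on $E\ge E_{\min}$ for any threshold $E_{\min}>0$. We measure errors in the norm

$$\|\varrho\|_*=\int_{E_{\min}}^\infty d\ln E\,\|\varrho(E)\|,$$

which bounds the error of every detection probability. In powers such as $E^{-\sigma}$, energies are in units of $E_{\min}$.

By eq. (9), the generator is bounded in this norm, so the solution is unique. Its expansion in $\mathcal A$ preserves positivity, and by eq. (7) the total trace of a positive solution cannot grow. Splitting a Hermitian difference of two solutions into positive and negative parts then gives

$$\|\delta\varrho(L)\|_*\le\|\delta\varrho(0)\|_* .\tag{10}$$

## IV. Neutrino Decay in the Energy Continuum

### A. Exact Dynamical Map

**Result 1.** For ${\rm Re}\,\sigma\ge0$, define the $N^2\times N^2$ matrices

$$\boxed{\ \mathcal L(\sigma)=-\Lambda+\int_0^1dz\,z^\sigma\mathcal A(z),\qquad
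\mathcal E_\sigma(\tau)=\sum_{n=0}^\infty\frac{\tau^n}{n!}\,\mathcal L(\sigma+n)\cdots\mathcal L(\sigma+1)\ }\tag{11}$$

where the $n=0$ term is the identity. The series converges for all $\tau$, and the initial state $E^{-\sigma}X$ evolves into $E^{-\sigma}\mathcal E_\sigma(L/E)X$.

More generally, let $\hat\varrho(\sigma)=\int d\ln E\,E^\sigma\varrho(E,0)$. If this integral converges absolutely on a line ${\rm Re}\,\sigma=c>0$, and $\hat\varrho$ is integrable along that line, then

$$\varrho(E,L)=\int_{c-i\infty}^{c+i\infty}\frac{d\sigma}{2\pi i}\,E^{-\sigma}\,\mathcal E_\sigma(L/E)\,\hat\varrho(\sigma).\tag{12}$$

*Derivation.* Insert $E^{-s}C$, with a constant matrix $C$, on the right of eq. (6). Since $(E/z)^{-s}=z^sE^{-s}$, the generator acts as

$$E^{-s}C\ \longmapsto\ E^{-s-1}\mathcal L(s+1)\,C.\tag{13}$$

Iterating from $s=\sigma$ gives eq. (11) as the Taylor series in $L$. By eq. (9), $\|\mathcal L\|\le\Omega$, so the $n$-th term is at most $(\Omega|\tau|)^n/n!$. Eq. (12) follows from Mellin inversion and linearity. Any other integrable spectrum is a limit of such spectra, and eq. (10) carries the limit to all $L$. ∎

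#### 1. Cascade Decay

In a per-parent model, the population of $\nu_i$ either stays in place, with a factor $-\alpha_i$, or moves to $\nu_j$, with a factor $\hat w_{ij}$. A chain $i_0\to i_1\to\dots\to i_d$ therefore contributes to $\mathcal E_\sigma$ the term

$$\sum_{n_0,\dots,n_d\ge0}\frac{\tau^{n+d}}{(n+d)!}\prod_{l=0}^d(-\alpha_{i_l})^{n_l}\prod_{l=1}^d\hat w_{i_{l-1}i_l}(\sigma+l+n_0+\dots+n_{l-1}),\tag{14}$$

where $n=\sum_ln_l$. With eq. (3), no integral over a decay position or energy remains. For $d=1$ and a stable daughter, we recover eq. (5).

To obtain a final coherence $\varrho_{jk}$ with the operators (4), replace $\alpha_{i_d}$ by $\frac i2(m_j^2-m_k^2)+\frac12(\alpha_j+\alpha_k)$. Also replace the last $\hat w$ by the corresponding moment of $\sqrt{w_{i_{d-1}j}\,w_{i_{d-1}k}}$.

#### 2. Interfering Parents

Parent interference can be an effect of order one. Let two degenerate states $\nu_2$ and $\nu_3$ decay to $\nu_1$ with the same $w$, and set $\alpha_0=\hat w(0)$. For the coherent operator $A(z)$, equality in eq. (7) gives

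$$\alpha=\alpha_0\big(|2\rangle+|3\rangle\big)\big(\langle2|+\langle3|\big).$$

Every $\mathcal L(\sigma)$ annihilates the projector onto $|2\rangle-|3\rangle$. This state is therefore stable, as in subradiance [12]. The operators (4) would instead deplete it as $e^{-\alpha_0\tau}$.

#### 3. Matter and Redshift

Suppose a potential $V(L)$ is added to the Hamiltonian while the decay operators are unchanged. The potential does not alter the power of $E$. Eq. (13) then gives $\varrho=\sum_nE^{-\sigma-n}C_n(L)$, where

$$C_n'=-i[V(L),C_n]+\mathcal L(\sigma+n)\,C_{n-1},\qquad C_n(0)=\delta_{n0}X,\qquad C_{-1}=0.\tag{15}$$

The commutator generates a unitary evolution, so $\|C_n\|\le(\Omega L)^n\|X\|/n!$. The series thus converges for any density profile.

In an expanding universe, let $E$ be the comoving energy. At redshift $\zeta$, the whole vacuum generator is divided by $1+\zeta$. Result 1 then holds with $L$ replaced by the known effective distance $\int d\zeta/[(1+\zeta)^2H(\zeta)]$ [3].

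### B. Kraus Operators and Stability

At large $\Omega\tau$, the terms of eq. (11) cancel strongly, and another expansion is preferable. By eq. (6), the function $F(\tau)=\mathcal E_\sigma(\tau)X$ obeys

$$F'=-\Lambda F+\mathcal SF,\qquad(\mathcal SF)(\tau)=\int_0^1dz\,z^{\sigma+1}\mathcal A(z)F(z\tau).\tag{16}$$

We expand in the number of decays, as in the theory of quantum jumps [13]. This gives $F=\sum_nF_n$, with

$$F_0=e^{-\Lambda\tau}X,\qquad F_n=\mathcal U\mathcal SF_{n-1},\qquad(\mathcal US)(\tau)=\int_0^\tau dt\,e^{-\Lambda(\tau-t)}S(t).\tag{17}$$

By eq. (9), $\|F_n(\tau)\|\le(a\tau)^n\|X\|/n!$.

Let $q$ be the smallest number such that $\int dz\,zQ(z)\le q\alpha$. It bounds the mean energy fraction that a daughter keeps. The positive matrices $\int Q\,dz$ and $\int(1-z)Q\,dz$ have the same kernel, so $q<1$.

**Result 2.** For ${\rm Re}\,\sigma\ge0$, $\tau\ge0$ and $D\ge1$,

$$\|\mathcal E_\sigma(\tau)\|\le1,\qquad\sum_{n>D}\|F_n(\tau)\|\le(a\tau)^2q^{D-1}\|X\|.\tag{18}$$

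In a per-parent model, $F_n=0$ once $n$ exceeds the length of the longest decay chain, which is at most $N-1$.

*Derivation.* First take $\sigma=0$ and $X\ge0$, so that all $F_n\ge0$. Define

$$f_n={\rm tr}\,F_n,\qquad J_n^{(k)}(\tau)=\int_0^\tau dt\,t^{-k}\,{\rm tr}[\alpha F_n(t)],\qquad k=0,1.$$

Take the trace of $F_n'+\Lambda F_n=\mathcal SF_{n-1}$, integrate it with weight $t^{-k}$, and rescale $t\to t/z$ on the right. The result is

$$\int_0^\tau dt\,t^{-k}f_n'+J_n^{(k)}=\int_0^1dz\,z^k\int_0^{z\tau}dt\,t^{-k}\,{\rm tr}[Q(z)F_{n-1}(t)]\le q^kJ_{n-1}^{(k)}.\tag{19}$$

For $k=0$ and $n\ge1$, this says $f_n\le J^{(0)}_{n-1}-J^{(0)}_n$. Since also $f_0={\rm tr}\,X-J_0^{(0)}$, the sums telescope:

$$\sum_{n\ge0}f_n\le{\rm tr}\,X,\qquad\sum_{n>D}f_n\le J_D^{(0)}.$$

For $k=1$ and $n\ge2$, we have $f_n=O(t^2)$. The first integral in eq. (19) then equals $f_n(\tau)/\tau+\int_0^\tau f_n\,t^{-2}dt\ge0$. Hence $J_n^{(1)}\le qJ_{n-1}^{(1)}$. Using $J_1^{(1)}\le a^2\tau\,{\rm tr}\,X$, we find

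$$J_D^{(0)}\le\tau J_D^{(1)}\le(a\tau)^2q^{D-1}\,{\rm tr}\,X.$$

Now let $\sigma$ and $X$ be general. Eq. (17) has the Kraus form

$$F_n=\int d\omega\,(z_1\cdots z_n)^\sigma M_\omega XM_\omega^\dagger .$$

Here $\omega$ collects the decay positions, channels and energy fractions. Each $M_\omega$ is a product of factors $e^{-iht}$ and $\sqrt z\,A_\mu(z)$, and is independent of $\sigma$.

The trace bounds above hold for every $X\ge0$, so they are operator bounds on the corresponding sums of $\int d\omega\,M_\omega^\dagger M_\omega$. Eq. (8) and $|z^\sigma|\le1$ now give eq. (18). In a per-parent model, each decay strictly lowers the mass and $\Lambda$ does not mix populations, which proves the last claim. ∎

For real $\sigma$, the map $\mathcal E_\sigma(\tau)$ is completely positive. At each $L/E$, at most $N^2$ Kraus operators of size $N\times N$ therefore describe the evolution of a power-law flux.

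### C. Fast Evaluation

We evaluate eq. (17) by polynomial interpolation. Cover $[0,L/E_{\min}]$ with $N_P$ panels, the last of which ends at $T$.

* **General models.** All panels have width $1/\Omega$. Then $N_P=\lceil\Phi\rceil$, where $\Phi=\Omega L/E_{\min}$ bounds the oscillation phase. Let $\mathcal P$ be the identity.
* **Per-parent models.** The panels are $[0,1/a]$, $[1/a,2/a]$, $[2/a,4/a]$, and so on. Then $N_P=1+\log_2(aT)$. Let $\mathcal P$ be the projection onto diagonal matrices.

In both cases $\mathcal S=\mathcal S\mathcal P$. The wide panels suffice in the second case because only populations feed the decays, and populations do not oscillate.

Let $\Pi$ denote interpolation of degree $p$ in the Chebyshev points of each panel. We use two standard facts [14, theorems 8.2 and 15.2].

* The supremum norm of $\Pi$ is at most $\ell=1+\frac2\pi\ln(p+1)$.
* If a function is analytic and bounded by $K$ inside the Bernstein ellipse with parameter 3, its interpolation error is at most $2K\,3^{-p}$.

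Both extend to matrix-valued functions by applying linear functionals of unit norm.

We replace $\mathcal A$ by a kernel $\tilde{\mathcal A}$ with $\int dz\,\|\mathcal A-\tilde{\mathcal A}\|\le a\,3^{-p}$. Each element of $\tilde{\mathcal A}$ is a sum of at most $B$ monomials $z^k$, $k\ge-1$, restricted to intervals.

The rates (2) already have this form, with $B=3$. The interference terms $\sqrt{ww'}$ are bounded, algebraic, and analytic on their support away from finitely many zeros. For them, polynomials of degree $O(p)$ on $O(p)$ intervals, halved successively towards each zero, give $B=O(p^2)$. We assume below that $B$ is polynomial in $p$, as it is in these cases.

With $\tilde{\mathcal S}$ built from $\tilde{\mathcal A}$, the algorithm is

$$G_0=\Pi\mathcal PF_0,\qquad S_n=\Pi\tilde{\mathcal S}G_{n-1},\qquad G_n=\Pi\mathcal P\,\mathcal US_n,\qquad\tilde F=F_0+\mathcal U\sum_{n=1}^DS_n.\tag{20}$$

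**Result 3.** Let $b=\max(1,2aT)$. For ${\rm Re}\,\sigma\ge0$ and all $0\le\tau\le T$,

$$\|\tilde F(\tau)-\mathcal E_\sigma(\tau)X\|\le\Big[7\cdot3^{-p}\,(3\ell^2b)^D+(aT)^2q^{D-1}\Big]\|X\|.\tag{21}$$

In a per-parent model, the second term is absent when $D$ is the length of the longest chain. The operation count is $O(N^3BN_Pp^2)$ for per-parent models and $O(N^4BDN_Pp^2)$ in general. Neither the error bound nor the count depends on $\sigma$.

For a given model, accuracy $\varepsilon$ therefore requires only $D$ and $p$ polylogarithmic in $b/\varepsilon$.

*Derivation of the error bound.* Set $\|X\|=1$. For complex $\tau$, we have $\|\mathcal Pe^{-\Lambda\tau}\|\le e^{\kappa(\tau)}$, where

$$\kappa(\tau)=\begin{cases}\Omega\,{\rm dist}\big(\tau,[0,\infty)\big)&\text{in general},\\ a\max(0,-{\rm Re}\,\tau)&\text{for per-parent models}.\end{cases}$$

The first line follows from eq. (9). The second holds because $\mathcal Pe^{-\Lambda\tau}$ multiplies the populations by $e^{-\alpha_i\tau}$.

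Both choices satisfy $\kappa(s\tau)=s\kappa(\tau)$ for $s\ge0$. Integrating eq. (17) along the segment from $0$ to $\tau$ shows by induction that $F_n$ is entire, with

$$\|\mathcal PF_n(\tau)\|\le(a|\tau|)^ne^{\kappa(\tau)}.$$

The ellipse around a panel of width $W$ extends $W/3$ beyond each end and $2W/3$ off the real axis. On every ellipse we thus have $\kappa\le1$ and $|\tau|\le2T$. Consequently $\|\mathcal PF_n\|\le e\,b^n$ and $\|\mathcal SF_{n-1}\|\le e\,a\,b^{n-1}$ there.

Let $\delta=7\cdot3^{-p}$, which exceeds $(2e+1)3^{-p}$. Let $e_n$ and $s_n$ be the suprema on $[0,T]$ of $\|G_n-\mathcal PF_n\|$ and $\|S_n-\mathcal SF_{n-1}\|$. We decompose the errors as

$$\begin{aligned}
S_n-\mathcal SF_{n-1}&=\Pi\tilde{\mathcal S}(G_{n-1}-\mathcal PF_{n-1})+\Pi(\tilde{\mathcal S}-\mathcal S)\mathcal PF_{n-1}+(\Pi-1)\mathcal SF_{n-1},\\
G_n-\mathcal PF_n&=\Pi\mathcal P\,\mathcal U(S_n-\mathcal SF_{n-1})+(\Pi-1)\mathcal PF_n .
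\end{aligned}$$

On $[0,T]$ we have $\|\tilde{\mathcal S}\|\le2a$, $\|\mathcal U\|\le T$ and $\|F_{n-1}\|\le b^{n-1}$. It follows that

$$e_0\le\delta,\qquad s_n\le\ell a\,(2e_{n-1}+\delta b^{n-1}),\qquad e_n\le\ell Ts_n+\delta b^n.\tag{22}$$

Put $\beta=3\ell^2b$ and suppose that $e_{n-1}\le\delta\beta^{n-1}$. Since $aT\le b/2$, eq. (22) gives $Ts_n\le\delta\beta^n/(2\ell)$, and then $e_n\le\delta\beta^n$. By induction, both bounds hold for all $n\ge1$. Because $\beta\ge3$,

$$\Big\|\tilde F-\sum_{n\le D}F_n\Big\|\le T\sum_{n=1}^Ds_n\le\delta\beta^D.$$

Result 2 bounds the remaining terms, which proves eq. (21).

*Derivation of the cost.* A monomial $z^k$ on $[z_-,z_+]$ contributes

$$\tau^{-\sigma-k-2}\int_{z_-\tau}^{z_+\tau}dt\,t^{\sigma+k+1}G(t)$$

to $\tilde{\mathcal S}G$. Since $G$ is piecewise polynomial, the primitive is elementary and can be accumulated panel by panel. Each node then costs $O(p)$, however long the integration range is. The total is $O(N_Pp^2)$ per monomial.

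The operator $\mathcal U$ maps polynomials to polynomials times exponentials. These follow by back-substitution in a basis where $h$ has Jordan form, at a cost $O(N^3+N^2p)$ per node.

A general kernel has $N^4$ elements and is applied $D$ times. In a per-parent model, the $D<N$ iterations need only the $N^2$ elements that connect populations. The at most $N^3$ elements that feed coherences are applied once, to $\sum_{n<D}G_n$. ∎

### D. General Spectra

It remains to write the source as a finite sum of power laws. Let $y=\ln(E/E_{\min})$, and normalize the initial spectrum $\varrho_0(y)$ to unit flux. Let $\mu=\int dy\,e^y\|\varrho_0\|$ be its mean energy in units of $E_{\min}$, which we take to be finite.

Choose a period $Y$, and set $\sigma_m=\frac12+2\pi im/Y$ and $X_m=\hat\varrho(\sigma_m)/Y$. When the $X_m$ are summable, Poisson summation gives

$$\sum_{m\in\mathbb Z}E^{-\sigma_m}X_m=\sum_{k\in\mathbb Z}e^{kY/2}\varrho_0(y+kY).\tag{23}$$

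The term $k=0$ is the true spectrum. In the norm $\|\cdot\|_*$, a term with $k<0$ is at most $e^{-|k|Y/2}$, and a term with $k>0$ is at most $\mu\,e^{-kY/2}$.

Keep the $N_\sigma=2M+1$ modes with $|m|\le M$, whose sum is Hermitian. Evolve each with eq. (20), and call the bracket in eq. (21) $\varepsilon'$. Eq. (10), together with $\|E^{-\sigma_m}X\|_*=2\|X\|$, bounds the total error of the resulting spectrum $\tilde\varrho$:

$$\|\tilde\varrho(L)-\varrho(L)\|_*\le\frac{1+\mu}{e^{Y/2}-1}+2\sum_{|m|>M}\|X_m\|+2\varepsilon'\sum_{|m|\le M}\|X_m\|.\tag{24}$$

The first term requires $Y=O(\log[(1+\mu)/\varepsilon])$. By the Cauchy–Schwarz inequality, $\|X_m\|\le\sqrt\mu/Y$, so the last term affects the cost only through logarithms.

The middle term fixes $N_\sigma$. **This number depends on the source, and not on the baseline.** We write $\tilde O$ for orders that omit powers of $D$ and of logarithms.

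* **Smooth sources.** If $\hat\varrho$ decays exponentially along the line, then $N_\sigma=O(\log^2(1/\varepsilon))$. An example is the quasi-thermal flux $E^ke^{-E/E_0}$, for which $\hat\varrho\propto E_0^\sigma\Gamma(k+\sigma)$.
* **Sources of finite resolution.** Smoothing with a Gaussian of width $u\le1$ in $y$ multiplies $\hat\varrho$ by $e^{u^2\sigma^2/2}$, so $N_\sigma=\tilde O(1/u)$. A source specified at the resolution of $N_E$ logarithmic bins needs $\tilde O(N_E)$ modes.
* **Sources with sharp edges.** If $\varrho_0$ has total variation $v$, that smoothing changes it by at most $uv$. Hence $N_\sigma=\tilde O(v/\varepsilon)$.

Finally, we evaluate the result at $N_E$ energies. Direct summation takes $N_\sigma N_E$ evaluations of $\tilde F$.

For per-parent models there is a faster way. The panels and $\mathcal U$ do not depend on $\sigma$, so the sum over $m$ can be taken first, at each of the $N_P(p+1)$ nodes. For energies equally spaced in $\ln E$, each such sum is a chirp $z$-transform [15], which costs $\tilde O(N_\sigma+N_E)$ per matrix element. Applying $\mathcal U$ afterwards costs $O(N^2N_Pp^2)$ per energy.

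## V. Discussion

| Method | Energy | Interference | Cost |
|---|---|---|---|
| Lindblad ODE [6] | binned | daughters | $O(N^3N_E^3N_t)$ |
| Dynamical map / Kraus [6] | binned | daughters | $O(N^6N_E^{2\text{–}3})$ |
| This work, per-parent | continuous | daughters | $\tilde O\big(N^3(N_\sigma+N_E)\big)$ |
| This work, general | continuous | parents and daughters | $\tilde O\big(N^4N_\sigma(\Phi+N_E)\big)$ |

*Table I. Cost of obtaining the final spectrum at $N_E$ energies. $N_t$ is the number of time steps. The symbol $\tilde O$ omits powers of $D$ and of the logarithms of $1/\varepsilon$, $aT$, $\mu$, $N_\sigma$ and $N_E$. For per-parent models with three masses, $D\le2$.*

**The binned methods** need enough bins to resolve every oscillation, unless smearing is added. In addition, a histogram cannot approach a smooth, non-constant spectrum faster than $1/N_E$ in the norm $\|\cdot\|_*$. Their cost thus grows as a power of both the oscillation phase and $1/\varepsilon$.

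**For the same physical model**, our cost is linear in the number of input modes and output energies. This is optimal up to logarithms, since the input must be read and the output written. The output grid can be as coarse as desired, because it plays no part in the evolution. The oscillation frequencies do not enter the cost, and the baseline enters only through $\log(aT)$.

The binned Kraus method yields the map for all initial states at once. Our method achieves this with $N$ runs, one for each initial population. The stored tables then serve every spectrum built from the same modes, and every shorter baseline.

**With interfering parents**, a smooth source costs $\tilde O(N^4(\Phi+N_E))$. Up to logarithms, this scales like the number of samples needed to display the oscillations. The constants grow as $q\to1$, that is, when daughters keep almost all of the parent energy.

**Several limits** should be noted. We have not implemented the algorithm. The costs count arithmetic operations and elementary functions, without rounding errors, so we make no claim about running times at small $N_E$. Sharp edges in the source cost a factor $1/\varepsilon$ rather than a logarithm. The fast algorithm is proved only in vacuum. In matter we have the exact series (15), which neglects medium effects on the decay itself. Finally, the operators $A_\mu(z)$ are inputs, and the coherence they should carry is a question for the underlying field theory.

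## VI. Conclusions

The $1/E$ scaling of oscillation frequencies and decay rates makes the unbinned Lindblad equation for visible neutrino decay exactly solvable. Eqs. (11) and (12) give the solution for any number of species, any cascade, and any pattern of interference. The solution is stable at every baseline and can be evaluated with the explicit error bounds (21) and (24). For the model of Kopp and Parker, this removes the binning error from the evolution and reduces the cost in $N_E$ from quadratic or cubic to nearly linear.

## References

[1] Y. Chikashige, R. N. Mohapatra and R. D. Peccei, Phys. Lett. B **98**, 265 (1981); G. B. Gelmini and M. Roncadelli, Phys. Lett. B **99**, 411 (1981).

[2] M. Lindner, T. Ohlsson and W. Winter, Nucl. Phys. B **607**, 326 (2001), arXiv:hep-ph/0103170.

[3] A. Abdullahi and P. B. Denton, *Visible Decay of Astrophysical Neutrinos at IceCube*, arXiv:2005.07200.

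[4] Z. Moss, M. H. Moulai, C. A. Argüelles and J. M. Conrad, Phys. Rev. D **97**, 055017 (2018), arXiv:1711.05921.

[5] K. Stankevich, A. Studenikin and M. Vyalkov, *Generalized Lindblad master equation for neutrino evolution*, arXiv:2411.19303.

[6] J. Kopp and G. A. Parker, *Visible Neutrino Decay As An Open Quantum System*, arXiv:2604.09776.

[7] A. Sengupta, S. Samtani, A. Girgvliani and D. Stojkovic, *CP asymmetry and visible decay in 3+1 neutrino oscillations on a quantum computer*, arXiv:2609.27670.

[8] L. Landau and G. Rumer, Proc. R. Soc. Lond. A **166**, 213 (1938).

[9] J. Bertoin and M. Yor, Ann. Fac. Sci. Toulouse Math. (6) **11**, 33 (2002).

[10] R. Stephenson, *On the exponential functional of Markov Additive Processes, and applications to multi-type self-similar fragmentation processes and trees*, arXiv:1706.03495.

[11] C. W. Kim and W. P. Lam, Mod. Phys. Lett. A **5**, 297 (1990).

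[12] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[13] M. D. Srinivas and E. B. Davies, Optica Acta **28**, 981 (1981).

[14] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).

[15] L. R. Rabiner, R. W. Schafer and C. M. Rader, IEEE Trans. Audio Electroacoust. **17**, 86 (1969).
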